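# Heisenberg-limited time-crystal threshold from phase-ramped strong symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** A phase in the collective light-matter coupling determines which strong-symmetry sectors an atomic state occupies, and can thereby lower the drive needed for a dissipative time crystal. This mechanism has so far required a specially prepared state, and its threshold was located at the mean-field level. Here we determine how far phase control can go for $N$ atoms with cavity coupling $g$ and linewidth $\kappa$. In the two-species Tavis-Cummings model with fixed phases, no separable state has a threshold below order $g/\sqrt N$. We show that ramping the phases at constant drive $\eta$ lowers it to order $g/N$, starting from the ground state and keeping a macroscopic oscillation amplitude. Both this scaling and the ramp duration, of order $\kappa/\eta^2$, are optimal. The results are proved for the quantum atom-only master equation, uniformly in $N$ and $\eta$. A ramp also lowers the threshold of the three-level model, but at the cost of a vanishing amplitude.

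## I. Introduction

Strong symmetries split the dynamics of an open quantum system into sectors that never exchange population [1,2]. For collectively decaying atoms, the conserved label is the total spin. Each sector undergoes the transition of cooperative resonance fluorescence [3,4], beyond which it forms a boundary time crystal [5,6]. The critical drive is proportional to the total spin, so states outside the symmetric Dicke manifold oscillate at weaker driving [7,8].

Nairn, Olmos, and Solanki recently turned this into a control scheme [9]. A phase $\varphi$ between two atom-cavity couplings rotates the sectors. For a transversely polarized initial state, the mean-field threshold then falls to zero as $\varphi\to\pi$. The scheme has no effect on the ground state, and its reach at finite $N$ was left open. Mean-field oscillations without a threshold have since been found in a different model, in which only one of two ensembles is driven directly [10].

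A separate line of work prepares entangled states of low total spin [11–14]. Closest to ours, Chu *et al.* [12] showed that two driven ensembles with constant opposite detunings have a pure two-mode squeezed steady state. They derived a lower bound on its relaxation time and found numerically that relaxation is fastest under strong driving. To our knowledge, no upper bound on the preparation time has been proved, and these states have not been used to lower the time-crystal threshold.

In this work, we find the optimal scaling of the threshold under phase control and give a protocol that attains it. For the two-species model, the results are as follows.

| Phases | Initial state | Threshold |
|---|---|---|
| Any fixed values | Ground state | $g/2$ |
| $\varphi=\pi$, as in Ref. [9] | Transversely polarized | $\Theta(g/\sqrt N)$, optimal for separable states |
| Ramped, then frozen | Ground state | $\Theta(g/N)$, optimal for polarized states |

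The ramp passes through the states of Ref. [12], but it uses only the weak drive that later sustains the oscillations. Its duration is within a constant factor of the time this drive needs to deliver one photon per two atoms.

## II. Strong symmetries and the order parameter

We take as our models the resonant, bad-cavity master equations of Ref. [9]. For fixed phases and in suitable units, both read

$$
\dot\rho=-i\Omega[S^x,\rho]+\mathcal D[S^-]\rho=\mathcal D[L]\rho,\qquad L=S^-+i\Omega. \tag{1}
$$

Here $\mathbf S$ is a collective spin and $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. The second equality is a case of the identity

$$
\mathcal D[S^-+i\beta]=\mathcal D[S^-]-i\beta[S^x,\,\cdot\,],\qquad \beta\in\mathbb R. \tag{2}
$$

The Casimir operator $\mathbf S^2=S(S+1)$ is a strong symmetry, so the weights $w_S$ of its sectors are conserved.

At finite $N$, a threshold must be read from an order parameter. The cavity field is proportional to $L$, so we use the stationary photon number relative to that of the empty cavity,

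$$
\mathcal T=\lim_{t\to\infty}\frac{\langle L^\dagger L\rangle}{\Omega^2}=\sum_S w_S\mathcal T_S .
$$

We call $\mathcal T$ the transmission. The same field sets the speed of the atoms, since every observable $X$ obeys

$$
\Big|\frac{d\langle X\rangle}{dt}\Big|=\big|\mathrm{Re}\langle L^\dagger[X,L]\rangle\big|\le\langle L^\dagger L\rangle^{1/2}\,\|[X,L]\| . \tag{3}
$$

The known stationary state [3,4] gives (Appendix A)

$$
1-\frac{(S+\frac12)^2}{\Omega^2}\le\mathcal T_S\le\Big[1+\frac{S(S+1)}{3\Omega^2}\Big]^{-2}, \tag{4}
$$

where the upper bound is for integer $S$. As $\Omega\to\infty$ with $x=S/\Omega$ fixed, $\mathcal T_S$ tends to $x\sqrt{1-x^2}/\arcsin x$ for $x<1$ and to zero otherwise. It is therefore nonzero exactly in the time-crystal phase $\Omega>S$. At finite $N$, we define the threshold as the smallest drive at which $\mathcal T$ reaches a fixed level close to one.

## III. Two-species model

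Two species $A$ and $B$ contain $N/2$ two-level atoms each. They couple to the cavity through $e^{i\varphi_A}S_A^-+e^{i\varphi_B}S_B^-$, where the phases are set by the two Raman lasers of Ref. [9]. We measure time in units of $N/\Gamma$, with $\Gamma=4g^2/\kappa$. In the frame that follows the phases,

$$
\dot\rho=-i[\Omega S^x-\dot\varphi_AS_A^z-\dot\varphi_BS_B^z,\rho]+\mathcal D[S^-]\rho,\qquad \Omega=\frac{N\eta}{g}, \tag{5}
$$

with $\mathbf S=\mathbf S_A+\mathbf S_B$. All states are quoted in this frame, which changes neither populations nor separability.

We write $j=N/4$, $\mathbf D=\mathbf S_A-\mathbf S_B$, and $\mathbf m_{A,B}=\langle\mathbf S_{A,B}\rangle/j$. For time-dependent phases, $\mathcal T$ denotes the transmission reached once they are frozen. A duration $N/\Omega^2$ equals $\kappa/4\eta^2$ in laboratory units.

### A. Symmetry characterization

For product states, $S/N$ concentrates at $|\mathbf m_A+\mathbf m_B|/4$ as $N\to\infty$. The threshold in that limit is therefore $\eta_c=g|\mathbf m_A+\mathbf m_B|/4$, in line with Refs. [7,8]. For the transversely polarized state of Ref. [9], with $\varphi=\varphi_B-\varphi_A$, this gives

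$$
\eta_c=\frac g2\,|\cos(\varphi/2)| .
$$

For the ground state, $\eta_c=g/2$ at every $\varphi$. (Ref. [9] quotes $g$ at $\varphi=0$, whereas its master equation, which we follow, gives $g/2$. The factor affects no scaling.)

### B. Limits on phase control

The zero at $\varphi=\pi$ does not survive at finite $N$. The following bounds are proved in Appendix B.

**Result 1.**

**(a)** *For fixed phases, every separable initial state obeys*

$$
\mathcal T\le\frac{2+9\Omega^2}{N+2}.
$$

*The state of Ref. [9] at $\varphi=\pi$ obeys $\mathcal T\ge1-(2N+1)/4\Omega^2$.*

**(b)** *For fixed phases and any state, if $|\mathbf m_A(t)|\ge p$ at some time, then*

$$
1-\mathcal T\ge\frac{p^2}{4+3\Omega^2}.
$$

**(c)** *Start from the ground state, vary the phases arbitrarily, and freeze them at time $t$. Then*

$$
\mathcal T\le\frac{\Omega^2t}{N}+\Big(1+\frac{N^2}{48\,\Omega^2}\Big)^{-2}.
$$

Part (a) is a standard quantum limit. Separable states need $\eta\gtrsim g/\sqrt N$, and the scheme of Ref. [9] attains this scaling.

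Part (b) plays the role of a Heisenberg limit. A developed phase with a macroscopic signal needs $\eta\gtrsim g/N$, whatever the entanglement.

Part (c) is a speed limit. For $\eta\le g/2$, reaching $\mathcal T\ge0.9$ takes a laboratory time of at least $\kappa/100\eta^2$.

### C. Dynamical phases after a phase ramp

We now saturate (b) and (c) simultaneously. Choose parameters $Q$ and $\epsilon$ such that

$$
1\le Q\le\Omega\le N/2,\qquad 0<\epsilon\le\frac1{2\sqrt Q},
$$

and define $\sin\theta_0=2\epsilon\Omega/N$. The atoms start in the ground state, and the drive stays constant throughout three steps.

1. **Wait.** Keep both phases at zero until the solution of $\dot\theta=\Omega-(N/2)\sin\theta$, with $\theta(0)=0$, reaches $\theta_0$.

2. **Ramp.** Let $c=\cos\chi$ decrease from $1$ to $c_f=2\Omega/(NQ)$ according to
$$
\dot c=-2uc,\qquad u=\frac{\Omega(1-\epsilon\sqrt c)\tan\theta}{2+\tan^2\theta},\qquad \sin\theta=\frac{\sin\theta_0}{\sqrt c}, \tag{6}
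$$
and set
$$
\varphi_B=-\varphi_A=\frac1{\sin\theta_0}\int_0^\chi\sqrt{\cos\chi'}\,d\chi' . \tag{7}
$$

3. **Release.** Add $\pi/2$ to both phases and freeze them.

From here on, $C$ denotes numerical constants independent of $N$, $\Omega$, $Q$, and $\epsilon$.

**Result 2.** *The protocol lasts at most $3N/(\epsilon\Omega^2)$. At the end of the ramp, the state lies within*

$$
\mathcal E=C\big(\epsilon Q^{3/2}+\sqrt{Q/\Omega}\,\big)^{1/2}
$$

*in trace norm of the pure state $\Psi$ given in Eq. (D8), for which $\langle\mathbf S^2\rangle\le C\Omega^2/Q^2$. After the release,*

$$
1-\mathcal T\le\mathcal E+\frac C{Q^2},\qquad
\big|\mathbf m_A(t)-(0,\cos\Omega t,\sin\Omega t)\big|\le\mathcal E+\frac{C(1+\Omega t)}{Q}, \tag{8}
$$

*where $t$ is counted from the release.*

The proof is given in Appendices C and D. To apply the result, fix a tolerance and a number of periods. Take $Q$ large, then $\epsilon$ small, and finally $\Omega$ above a constant $\Omega_0$. None of these choices depends on $N$. Thus **every drive with $\Omega_0g/N\le\eta\le g/2$ takes the ground state into the time-crystal phase in a time of order $\kappa/\eta^2$**.

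If $N\eta/g\to\infty$, we may let $Q\to\infty$ slowly with $\epsilon=Q^{-2}$. Then $\mathcal T\to1$, and the population of species $A$ oscillates with full amplitude for a diverging number of periods. By Result 1(b), the condition $N\eta/g\to\infty$ is also necessary for this outcome. For example, at $\eta=gN^{-3/4}$ the ramp gives $\mathcal T\to1$, while every separable state has $\mathcal T=O(N^{-1/2})$. The generator is time independent during the oscillations.

Physically, the ramp stores incoming photons as subradiant excitations. The two species tilt apart by the angles $\pm\chi$, and the total spin shrinks to about $Nc/2$. Collective decay meanwhile squeezes its fluctuations below the projection noise.

The ground state is not the only admissible starting point. For $\varphi_B=-\varphi_A=\omega t$ with $\omega\to\infty$, the laboratory-frame generator averages to $\mathcal D[S_A^-]+\mathcal D[S_B^-]$. This resets any state that is permutation symmetric within each species. The mean decay time of each species is at most $\sum_{n=1}^{2j}[n(2j-n+1)]^{-1}$, which is $O(\ln N/\Gamma)$ in laboratory units.

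## IV. Single-species three-level system

The second model of Ref. [9] has a ground state $|0\rangle$ and two excited states. In the frame that follows the phases, define

$$
|\pm\rangle=\frac{|A\rangle\pm|B\rangle}{\sqrt2},\qquad S^-=\sum_k|0\rangle\langle+|_k .
$$

Equation (1) then holds with $\Omega=N\eta/(\sqrt2g)$ and time unit $N/2\Gamma$. Opposite phases add the Hamiltonian $\dot\varphi_B\sum_k(|+\rangle\langle-|_k+\mathrm{h.c.})$.

A permutation-symmetric state with $n_b$ atoms outside the dark state $|-\rangle$ has $S=n_b/2$. A pure symmetric product state with bright fraction $p_b$ therefore has $\eta_c=gp_b/\sqrt2$ as $N\to\infty$.

**Result 3.** *Let $\Omega\le N/2$ and $0<\epsilon\le1/2$. A phase ramp of duration at most $5N/(\epsilon\Omega^2)$ takes $|0\rangle^{\otimes N}$ to within $5\sqrt\epsilon$ in trace norm of a product state with $p_b=\epsilon\Omega/N$. Afterwards,*

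$$
1-\mathcal T\le5\sqrt\epsilon+(\epsilon/2+1/\Omega)^2 .
$$

The ramp, given in Appendix E, is a form of dark-state photon storage [15]; see also Ref. [16]. It again reaches $\eta\sim g/N$, now without entanglement. However, it does so by shelving the atoms. Since $p_b$ is conserved, every single-atom observable in the target state stays within $O(\sqrt{p_b})$ of its dark-state value. The two-species ramp keeps all atoms oscillating.

## V. Discussion and Outlook

We have determined the optimal scaling of the time-crystal threshold under phase control. Fixed phases acting on separable states stop at $g/\sqrt N$. A ramp reaches $g/N$ from the ground state, in a time of optimal order. It also gives a rigorous weak-drive preparation of the squeezed states of Ref. [12], up to a collective rotation.

The lower bounds concern the stationary order parameter $\mathcal T$, whereas Result 2 also controls the oscillations directly. All statements refer to the atom-only equation with equal species and no single-atom decay. In an experiment, the phases must vary slowly compared with $\kappa$. The onset of the ramp and the final jump can be smoothed, because the evolution depends continuously on the phases in the $L^1$ norm.

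By Result 1(c), a long preparation at very weak drive is unavoidable, so single-atom decay will set the practical limit. Quantifying that limit, and finding the sharp constant in the preparation time, remain open.

## Appendix A: Stationary transmission

In a spin-$S$ representation, $S^-$ is nilpotent and $L$ is invertible. Substitution shows that $(L^\dagger L)^{-1}$ is stationary [3,4]. A finite-dimensional Lindblad evolution with a full-rank stationary state relaxes to it if only scalars commute with $L$ and $L^\dagger$ [17], which is the case here. Hence

$$
\mathcal T_S^{-1}=\frac{\Omega^2\,\mathrm{Tr}(L^\dagger L)^{-1}}{2S+1}.
$$

Expand $L^{-1}$ in powers of $S^-$ and use

$$
\mathrm{Tr}[(S^-)^k(S^+)^k]=(k!)^2\sum_n\binom nk\binom{2S-n+k}{k}=(k!)^2\binom{2S+k+1}{2k+1}.
$$

This gives

$$
\mathcal T_S^{-1}=\sum_{k=0}^{2S}\frac{(k!)^2}{(2k+1)!}\prod_{l=1}^k\frac{(2S+1)^2-l^2}{\Omega^2}. \tag{A1}
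$$

Since $4^k(k!)^2\le(2k+1)!$, the $k$th term is at most $[(S+\frac12)/\Omega]^{2k}$. Summing the geometric series gives the lower bound in Eq. (4).

With $x_S=S(S+1)$, the terms with $k\le2$ sum to

$$
1+\frac{2x_S}{3\Omega^2}+\frac{4x_S(4x_S-3)}{30\,\Omega^4}.
$$

For $x_S=0$ or $x_S\ge2$, this is at least $(1+x_S/3\Omega^2)^2$, which gives the upper bound.

At fixed $x=S/\Omega$, the series converges termwise to $\sum_k(2x)^{2k}(k!)^2/(2k+1)!$. This sum equals $\arcsin x/(x\sqrt{1-x^2})$ for $x<1$ and diverges otherwise. Dominated convergence and Fatou's lemma give the limit stated in Sec. II.

## Appendix B: Proof of Result 1

**(a)** The known bound $\langle\mathbf S^2\rangle\ge N/2$ for separable states [18] does not suffice, because we need to control the weight at small $S$. By linearity, we may take a pure product state $\bigotimes_k|v_k\rangle$.

The heat kernel $h_\tau$ of $SU(2)$ is nonnegative and invariant under conjugation. It satisfies $e^{-\tau\mathbf S^2}=\int h_\tau(U)\,U^{\otimes N}dU$. Hölder's inequality gives

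$$
\langle e^{-\tau\mathbf S^2}\rangle\le\prod_{k=1}^N\Big(\int h_\tau\,|\langle v_k|U|v_k\rangle|^NdU\Big)^{1/N}=\int h_\tau\,|U_{11}|^NdU .
$$

Now $|U_{11}|^N=(U_{11}U_{22})^{N/2}$ is the expectation of $U^{\otimes N}$ in the antiparallel state $|j,j\rangle|j,-j\rangle$. That state therefore maximizes $\langle e^{-\tau\mathbf S^2}\rangle$ among separable states, for every $\tau>0$. Its Clebsch-Gordan weights are

$$
w_S=\frac{(2S+1)\,[(2j)!]^2}{(2j+S+1)!\,(2j-S)!}\le\frac{2S+1}{2j+1}.
$$

The function $F(x)=(1+x/3\Omega^2)^{-2}=\int_0^\infty ye^{-y}e^{-yx/3\Omega^2}dy$ is a positive mixture of such exponentials. Equation (4) thus yields

$$
\mathcal T\le\frac1{2j+1}\sum_S(2S+1)F(x_S)\le\frac{1+\frac32\int_0^\infty F\,dx}{2j+1}=\frac{2+9\Omega^2}{N+2}.
$$

Here we used that $F$ decreases and that $2S+1\le\frac32(x_S-x_{S-1})$ for $S\ge1$.

At $\varphi=\pi$, the state of Ref. [9] is antiparallel and has $\langle\mathbf S^2\rangle=N/2$. The lower bound in Eq. (4) gives the second claim.

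**(b)** Let $\Pi$ project onto $S=0$, and let $X=\mathbf e\cdot\mathbf S_A/j$ for a unit vector $\mathbf e$. Vector operators have no matrix elements between singlets, so $X=(1-\Pi)X+\Pi X(1-\Pi)$. The Cauchy-Schwarz inequality then gives $p\le2\sqrt{1-w_0}$. For $S\ge1$, Eq. (4) implies $1-\mathcal T_S\ge4/(4+3\Omega^2)$. Combining the two proves the claim.

**(c)** The phases do not enter the equation for $S^z$:

$$
\frac{d\langle S^z\rangle}{dt}=\Omega\langle S^y\rangle-\langle S^+S^-\rangle\le\Omega\langle S^y\rangle-\langle S^y\rangle^2\le\frac{\Omega^2}4 .
$$

Since $-S^z\le S\le N/2$, we have $\langle N/2-S\rangle\le\Omega^2t/4$. By Markov's inequality, the sectors with $S\le N/4$ have total weight at most $\Omega^2t/N$. The remaining sectors are bounded by Eq. (4). ∎

## Appendix C: A tracking estimate

General adiabatic theorems for Lindblad equations [19] involve spectral gaps and size-dependent constants. The following estimate needs neither.

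**Lemma 1.** *Let $\dot\rho=-i[H,\rho]+\mathcal D[J]\rho$, with $H(t)$ integrable and $J(t)$ bounded. Let $\zeta(t)$ be an absolutely continuous path of vectors such that $\|\zeta\|\le M$, $\rho(0)=|\zeta(0)\rangle\langle\zeta(0)|$, and*

$$
\dot\zeta+iH\zeta=J^\dagger q+r .
$$

*Then every unit vector $\psi$ satisfies*

$$
\big\|\rho(t)-|\psi\rangle\langle\psi|\big\|_1\le4\big(\|\zeta(t)-\psi\|+\sqrt I\,\big),
$$

*where*

$$
I=\int_0^t\Big[\|\tfrac12J\zeta+q\|^2+2(1+M)\|r\|\Big]dt' .
$$

*Proof.* Let $\dot\Phi=-(iH+\frac12J^\dagger J)\Phi$ with $\Phi(0)=\zeta(0)$. Then $\|\Phi\|\le1$, and the expansion of $\rho$ in the number of jumps gives $\rho\ge|\Phi\rangle\langle\Phi|$.

The difference $e=\Phi-\zeta$ obeys

$$
\frac{d\|e\|^2}{dt}=-\|Je\|^2-2\,\mathrm{Re}\langle Je|\tfrac12J\zeta+q\rangle-2\,\mathrm{Re}\langle e|r\rangle
\le\|\tfrac12J\zeta+q\|^2+2(1+M)\|r\| .
$$

Hence $d=\|\Phi-\psi\|\le\|\zeta-\psi\|+\sqrt I$. Finally, both $\|\rho-|\Phi\rangle\langle\Phi|\|_1=1-\|\Phi\|^2$ and $\||\Phi\rangle\langle\Phi|-|\psi\rangle\langle\psi|\|_1$ are at most $2d$. ∎

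A residual of the form $J^\dagger q$ thus costs only $\|q\|^2$. This gain, combined with a time-dependent shift of the jump operator, is what yields the optimal duration.

## Appendix D: Proof of Result 2

### Moving frame

Write

$$
s=\sin\chi,\quad \sigma=2jc,\quad \beta=\sigma\sin\theta,\quad \delta=\dot\varphi_B,\quad W=\frac{\delta\cos\theta}{c}.
$$

During the wait, $\chi=u=\delta=0$. During the ramp, $\beta=\epsilon\Omega\sqrt c$ and $\dot\theta=u\tan\theta$. In both steps, the definitions of the protocol imply

$$
\dot\chi=\delta\sin\theta,\qquad \Omega-\beta-\dot\theta=Ws,\qquad 2u=Ws\tan\theta. \tag{D1}
$$

Throughout, $\sigma\ge\sigma_f=\Omega/Q\ge1$, $\beta\le\Omega/2$, and $\sin\theta\le\epsilon\sqrt Q\le1/2$.

These bounds give $\frac3{14}\Omega\sin\theta\le u\le\Omega\sin\theta$ on the ramp. The ramp therefore lasts

$$
\int_{c_f}^1\frac{dc}{2uc}\le\frac{14}{3\Omega\sin\theta_0}=\frac{7N}{3\epsilon\Omega^2}.
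$$

The wait lasts at most $2\theta_0/\Omega\le\pi N/(12\epsilon\Omega^2)$. Together they prove the stated duration.

By Eq. (2), we may use the jump operator $S^-+i\beta$ and the Hamiltonian $(\Omega-\beta)S^x+\delta D^z$. We pass to the frame $\rho=G\rho'G^\dagger$, with $G=e^{-i\theta S^x}V$ and $V=e^{-i\chi D^y}$. The rotation $V$ leaves $S^y$ and $D^y$ fixed, and

$$
V^\dagger S^xV=cS^x+sD^z,\qquad V^\dagger D^zV=cD^z-sS^x,\qquad V^\dagger S^zV=cS^z-sD^x .
$$

By Eq. (D1), the Hamiltonian becomes

$$
H=V^\dagger\big[(\Omega-\beta-\dot\theta)S^x+\delta\cos\theta\,D^z\big]V+(\delta\sin\theta-\dot\chi)D^y=WD^z .
$$

Both species keep their maximal spin $j$. Let $n_{A,B}=S^z_{A,B}+j$, $Z=D^z$, and $\nu=c(n_A+n_B)$, and define

$$
a=\frac{(1+c)S_A^--(1-c)S_B^+}{2\sqrt\sigma},\qquad b=\frac{(1+c)S_B^--(1-c)S_A^+}{2\sqrt\sigma}.
$$

Then $\sqrt\sigma(a+b)=cS^x-iS^y$ and $\sqrt\sigma(a-b)=D^x-icD^y$. The jump operator becomes

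$$
J=\sqrt\sigma(a+b)+sZ+K,\qquad K=i(1-\cos\theta)S^y+i\sin\theta\,(\nu-sD^x). \tag{D2}
$$

In particular, $K$ is a linear combination of $a,b,a^\dagger,b^\dagger,\nu$ with coefficients at most $C\theta\sqrt\sigma$.

### Dark state

The operators $a$, $b$, and $Z$ annihilate the unit vector

$$
\psi\propto\sum_{n=0}^{2j}\lambda^n|n,n\rangle,\qquad \lambda=\frac{1-c}{1+c},
$$

because $S_A^-\psi=\lambda S_B^+\psi$ and $S_B^-\psi=\lambda S_A^+\psi$. The state $V\psi$ is the dark state of Ref. [12], written in the two-mode squeezed form used in Ref. [13]. We will use $c\le1-\lambda^2\le4c$.

**Lemma 2.** *If $X$ is a product of $k$ factors taken from $a,b,a^\dagger,b^\dagger,Z,\nu$, then $\|X\psi\|\le C_k$, uniformly for $\sigma\ge1$.*

*Proof.* The spin algebra gives

$$
[a,a^\dagger]=1-\frac\nu\sigma-\frac{(1+c^2)Z}{2\sigma},\qquad [a,b]=\frac{s^2Z}{2\sigma},\qquad [a,b^\dagger]=0,
$$

$$
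[Z,a]=-a,\qquad [\nu,a]=-\tfrac12\big[(1+c^2)a+s^2b^\dagger\big],\qquad [\nu,Z]=0 .
$$

The other commutators follow by taking adjoints and by the exchange $a\leftrightarrow b$, $Z\to-Z$. All coefficients are bounded.

Reorder $X^\dagger X$ with $a^\dagger,b^\dagger$ on the left and $Z,a,b$ on the right. Only powers of $\nu$ survive in the expectation value. The index $n$ has a truncated geometric distribution with ratio $\lambda^2$, so $\langle n^l\rangle\le l!/(1-\lambda^2)^l$. Hence $\langle\nu^l\rangle\le2^l\,l!$. ∎

Differentiation gives $\dot a=-ub^\dagger$, $\dot b=-ua^\dagger$, and $\dot\lambda=u(1-\lambda^2)$. It follows that

$$
\dot\psi=u\,\frac{1-\lambda^2}\lambda\,(n-\langle n\rangle)\psi=\frac{2u}{s^2}(\nu-\langle\nu\rangle)\psi. \tag{D3}
$$

The annihilation relations also give

$$
a^\dagger b^\dagger\psi=\frac{\lambda^{-1}n(2j-n+1)-\lambda(n+1)(2j-n)}{2j}\,\psi=\Big(\frac{1-\lambda^2}\lambda\,n-\lambda\Big)\psi-f,
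$$

where

$$
f=\frac1{2j}\Big[\frac{1-\lambda^2}\lambda\,n(n-1)-2\lambda n\Big]\psi .
$$

Shifting the summation index shows that $\|\lambda^{-1}n(n-1)\psi\|\le\|n(n+1)\psi\|\le C/c^2$. Therefore $\|f\|\le C/\sigma$.

Let $P_\perp$ project onto the complement of $\psi$. Since $a^\dagger b^\dagger\psi$ is orthogonal to $\psi$,

$$
\dot\psi=u\,a^\dagger b^\dagger\psi+uP_\perp f. \tag{D4}
$$

### Trial vector

We add a correction that brings Eq. (D4) into the form required by Lemma 1:

$$
\zeta=\psi+\xi,\qquad \xi=-\frac i8\,s\tan\theta\,(a^{\dagger2}-b^{\dagger2})\psi .
$$

The path $\zeta$ is absolutely continuous, starts at the ground state, and has $\|\xi\|\le C\theta$.

Equation (D1) gives $iWZ\xi=\frac u2(a^{\dagger2}+b^{\dagger2})\psi$. Moreover, $[a^\dagger,b^\dagger]\psi=0$. Hence

$$
\dot\zeta+iH\zeta=\frac u2(a^\dagger+b^\dagger)^2\psi+uP_\perp f+\dot\xi=J^\dagger q+r, \tag{D5}
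$$

with

$$
q=\frac u{2\sqrt\sigma}(a^\dagger+b^\dagger)\psi,\qquad r=-(sZ+K^\dagger)q+uP_\perp f+\dot\xi .
$$

During the wait, $\xi=q=r=0$. During the ramp, we use $\dot s=2uc^2/s$, $\dot\theta=u\tan\theta$, the derivatives of $a$ and $b$, and Eq. (D3). Lemma 2 then gives $\|\dot\xi\|\le C\theta u/s$. Since $J\psi=K\psi$, the same lemma yields

$$
\|J\zeta\|^2\le C\theta^2\sigma,\qquad \|q\|^2\le\frac{Cu^2}\sigma,\qquad \|r\|\le Cu\Big(\frac1{\sqrt\sigma}+\frac\theta s\Big). \tag{D6}
$$

To integrate these bounds, note that $\theta^2\sigma\le C\epsilon^2\Omega^2/N$, that $u\le\Omega\epsilon\sqrt Q$, and that $u\,dt=-d\sigma/2\sigma$. We obtain

$$
\begin{aligned}
&\int\theta^2\sigma\,dt\le C\epsilon,\qquad
\int\frac{u^2}\sigma\,dt\le\frac{\Omega\epsilon\sqrt Q}{2\sigma_f}\le\epsilon Q^{3/2},\qquad
\int\frac u{\sqrt\sigma}\,dt\le\sqrt{\frac Q\Omega},\\
&\int\frac{\theta u}s\,dt\le C\theta_0\int_{c_f}^1\frac{dc}{c^{3/2}\sqrt{1-c^2}}\le\frac{C\theta_0}{\sqrt{c_f}}\le C\epsilon\sqrt Q .
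\end{aligned}\tag{D7}
$$

Together with $\|\xi\|\le C\epsilon\sqrt Q$, Lemma 1 now shows that the state at the end of the ramp lies within $\mathcal E$ of

$$
\Psi=e^{-i\theta S^x}e^{-i\chi D^y}\psi\,\big|_{c=c_f}. \tag{D8}
$$

### Dynamics after the release

We have $V^\dagger S^-V=\sqrt\sigma(a+b)+sZ$, so $S^-V\psi=0$. Also $V^\dagger S^zV=-\sigma+\nu-sD^x$, so $\|S^zV\psi\|\le C\sigma$.

Using $\mathbf S^2=S^+S^-+S^z(S^z-1)$ and the rotation invariance of $\mathbf S^2$, we find $\langle\mathbf S^2\rangle\le C\Omega^2/Q^2$ in $\Psi$. The release conserves $\mathbf S^2$. Equation (4) therefore gives $1-\mathcal T\le C/Q^2$ for this state.

In $V\psi$, the polarization is $\mathbf m_A=-(1-\langle\nu\rangle/\sigma)(s,0,c)$. Since $c_f\le1/Q$, the polarization of $\Psi$ lies within $C(1/Q+Q/\Omega)$ of $-\hat{\mathbf x}$. The release rotates $-\hat{\mathbf x}$ into $\hat{\mathbf y}$.

Finally, bound the dissipative term of Eq. (1) as in Eq. (3), with $S^-$ in place of $L$. For integer total spin, $S^+S^-\le\mathbf S^2$, and so

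$$
|\dot{\mathbf m}_A-\Omega\,\hat{\mathbf x}\times\mathbf m_A|\le2\langle\mathbf S^2\rangle^{1/2}\le\frac{C\Omega}Q .
$$

Integration proves Eq. (8) for $\Psi$, with the term $Q/\Omega$ absorbed into $\mathcal E$. The evolution contracts the trace norm, so passing to the true state adds at most $\mathcal E$. Enlarging the constant in $\mathcal E$ completes the proof. ∎

## Appendix E: Proof of Result 3

Take $\zeta=v^{\otimes N}$ with $v=x|0\rangle-iy|+\rangle-z|-\rangle$. Shift the jump operator to $J=S^-+i\beta$ with $\beta=Nxy$, and write $\delta=\dot\varphi_B$. Then $\dot\zeta+iH\zeta=0$ holds exactly if

$$
\dot x=-\tfrac12(\Omega-\beta)y,\qquad \dot y=\tfrac12(\Omega-\beta)x-\delta z,\qquad \dot z=\delta y .
$$

Start from $x=1$ with $\delta=0$, and wait until $y=y_0=\epsilon\Omega/N$. Since $y_0\le1/4$ and $\beta\le\Omega/2$, this takes at most $5y_0/\Omega$.

Next, hold $y=y_0$ by choosing $\delta=(\Omega-\beta)x/2z$, where $z=\sqrt{1-x^2-y_0^2}$. This choice is integrable because $\delta=\dot z/y_0$. Now $\dot x\le-\Omega y_0/4$, so $p_b=x^2+y_0^2$ reaches $y_0$ within a time $4/(\Omega y_0)$. The total duration is at most $5N/(\epsilon\Omega^2)$.

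Throughout, $\|J\zeta\|^2=Ny^2(1-x^2)\le Ny_0^2$. Lemma 1 with $q=r=0$ gives $I\le5\epsilon/4$, and hence a trace-norm error below $5\sqrt\epsilon$.

In the target state, $n_b$ is binomial with mean $\epsilon\Omega$, so $\langle(n_b+1)^2\rangle\le(\epsilon\Omega+2)^2$. The lower bound in Eq. (4) completes the proof. ∎
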